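\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sh}{\mathfrak{S}}
\newcommand{\Tc}{\T^{\mathrm c}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\pstep}[1]{\smallskip\noindent\emph{#1.} }

\title{Spaces of algebraic measure trees and the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
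L\"ohr and Winter proved that three natural topologies agree on the space of binary algebraic measure trees with atoms only on leaves, and that this space is compact. We show that it is homeomorphic to the Hilbert cube. The same holds for every other bound on the degrees, and for the non-atomic subspaces.

We also drop all assumptions on degrees and atoms. On the space of all algebraic measure trees, sample shape and sample subtree-mass convergence are still equivalent, and they define a Hilbert cube. The third topology, given by the branch point distribution distance, is strictly finer and yields the Hilbert space $\ell^2$. We characterize its compact sets, and show that it agrees with the other two precisely at the non-atomic trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large trees can converge in their branching structure even if no rescaling of their graph distances has a useful limit. To describe such limits, L\"ohr and Winter \cite{LW} introduced \emph{algebraic measure trees} $(T,c,\mu)$. Here $c\colon T^3\to T$ is the branch point map of a separable tree, and $\mu$ is a probability measure. Two such objects are equivalent if there is a measure preserving isomorphism between $c$-closed subsets of full measure. Let $\T$ be the set of equivalence classes. For $k\ge2$, let $\T_k\subseteq\T$ consist of the trees with degrees at most $k+1$ and atoms only on leaves. We write $\Tc$ and $\Tc_k$ for the respective subsets with non-atomic measure. The space $\Tc_2$ is the state space of the algebraic Aldous diffusion \cite{LMW}.

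Three notions of convergence arise from an i.i.d.\ sample $U_1,U_2,\dots$ with law $\mu$. Each requires convergence in law of the following data, for every sample size $n$.
\begin{itemize}
\item \emph{Sample shape convergence.} Attach a new leaf $\ell_i$ with label $i$ at $U_i$, take the subtree spanned by $\ell_1,\dots,\ell_n$, and suppress vertices of degree two. The resulting labelled combinatorial tree is the \emph{shape}.
\item \emph{Sample subtree-mass convergence.} Record the numbers $\eta(U_i,U_j,U_l)$ for distinct $i,j,l\le n$. Here $\eta(u,v,w)$ is the mass of the component of $T\setminus\{c(u,v,w)\}$ containing $u$, and is zero if $u=c(u,v,w)$.
\item \emph{bpdd-Gromov-weak convergence.} With the branch point distribution $\nu:=c_*\mu^{\otimes3}$, record the distances $r_\nu(U_i,U_j)$, where
\begin{equation}
 r_\nu(u,v):=\nu([u,v])-\tfrac12\nu\{u\}-\tfrac12\nu\{v\}.
\end{equation}
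\end{itemize}
The main theorem on these topologies, \cite[Theorem~3]{LW}, says that they coincide on $\T_2$ and make it a compact metrizable space. (In \cite{LW}, repeated sample points share a leaf. By that theorem and Theorem~\ref{t:top} below, this convention gives the same topology on $\T_2$.) It leaves open what happens for general degrees and atoms, and which topological spaces one obtains. We answer both questions.

Our first result (Theorem~\ref{t:top}) compares the topologies on all of $\T$. The shape and the subtree-mass topology coincide and are compact. The bpdd-Gromov-weak topology is Polish and strictly finer, so the theorem of L\"ohr and Winter does not extend verbatim. The only obstruction is mass which is spread over more and more small subtrees at a single point. This gives a necessary and sufficient condition for compactness.

Our second and main result (Theorem~\ref{t:type}) identifies the spaces. With $Q:=[-1,1]^\N$ denoting the Hilbert cube, we prove for all $k\ge2$ that
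\begin{equation}
 \T_k\cong\Tc_k\cong(\T,\text{sample shape})\cong Q,
 \qquad
 \Tc\cong(\T,\text{bpdd})\cong\ell^2 .
\end{equation}
In particular, this strengthens \cite[Theorem~3]{LW} already in the binary case.

The proofs take place in one compact space $\D$, in which part of each atom may be declared to be \emph{dust}. Its metric compares masses of subtrees, so that deformations of $\D$ can be defined by Lipschitz formulas on finite trees. One deformation pushes $\D$ into finite-dimensional polyhedra, and a second one pushes it off them. The second fails at exactly one point, the interval with Lebesgue measure, which needs a separate construction. Toru\'nczyk's characterizations of $Q$ and $\ell^2$ then apply.

\medbreak
\noindent{\bf Related work. }The closest work is \cite{LW}, from which we also take the use of a uniform Glivenko--Cantelli bound to compare topologies. Its compactness theorem has been extended to binary trees with two-level measures in \cite{NTW}. For rooted trees of arbitrary degree, Forman, Haulk and Pitman \cite{FHP} represent exchangeable hierarchies by sampling from real trees, and Forman \cite{F} determines when two trees give the same hierarchy. We also recall, but have not been able to consult, work of R.~Gambelin which extends the algebraic Aldous diffusion to non-binary trees by means of a compact topology of sampled hierarchies. We therefore claim no novelty for the mere compactness of the sample shape topology on $\T$.

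Dust is familiar from Kingman's paintbox, and it plays a similar role in the dendrons of Elek and Tardos \cite{ET}, which are limits of metric trees. The first step of our deformation in Subsection~\ref{s:erase} is an unrooted version of the mass erasure of Duquesne and Winkel \cite{DW}. Their operation leaves trees with possibly infinitely many atoms, and we add a second step to reach a finite-dimensional set. Ishiki \cite{I} recently showed that the Gromov--Hausdorff space is homeomorphic to $\ell^2$. We know of no earlier result on the homeomorphism type of a space of algebraic measure trees. The passage from $Q$ to $\ell^2$ in Section~\ref{S:type} follows a standard argument for boundary sets (compare \cite{C}).

\medbreak
\noindent{\bf Outline. }Section~\ref{S:dust} introduces $\D$ and proves its compactness. Section~\ref{S:top} compares the topologies on $\T$. Section~\ref{S:def} constructs the deformations, and Section~\ref{S:type} uses them to determine the homeomorphism types.

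\section{The space of dusted trees}\label{S:dust}

In this section we build a compact metric space which contains $\T$ in two ways. Every class in $\T$ has a representative on a compact $\R$-tree \cite[Theorem~1 and Remark~3.3]{LW}, and we only use such representatives. In particular, edges of finite trees are arcs. We denote by $\I$ the unit interval with Lebesgue measure. Every non-atomic measure on an arc represents $\I$ \cite[Example~3.4]{LW}.

A \emph{half-tree} at $v\in T$ is a component of $T\setminus\{v\}$. The one containing $u$ is denoted by $S_v(u)$, and it is open. Let $m_1(v)\ge m_2(v)\ge\cdots$ be the masses of the half-trees at $v$, padded with zeros, and put
\[
 \gamma_v:=1-m_1(v)-m_2(v).
\]

\subsection{Comparing masses of half-trees}

\begin{definition}[dusted trees]
A \emph{dusted tree} $x=(T,\mu,\alpha)$ is an algebraic measure tree together with a function $\alpha$ on $T$ such that $0\le\alpha(v)\le\mu\{v\}$. We call $\alpha(v)$ the \emph{solid mass} and $\mu\{v\}-\alpha(v)$ the \emph{dust} at $v$. Equivalences are required to preserve $\alpha$, and $\D$ is the set of equivalence classes. We call $x$ \emph{finite} if $\mu$ has finite support.
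\end{definition}

We identify $\T$ with the set of trees without dust. Put $\D^0:=\{\alpha=0\}$ and $x^0:=(T,\mu,0)$. Then $x\mapsto x^0$ is a bijection from $\T$ onto $\D^0$, and $\Tc=\T\cap\D^0$.

If $x$ and $x'$ are represented on the same tree $T$, let
\begin{equation}
 \|x-x'\|_T:=\max\Bigl\{\sup_{S\text{ half-tree}}|\mu(S)-\mu'(S)|,\ \sup_{v\in T}|\alpha(v)-\alpha'(v)|\Bigr\}.
\end{equation}
This number does not change if massless subtrees are attached to $T$. Define the pseudometric
\begin{equation}
 d(x,x'):=\inf\sum_{i=1}^{p}\|x_{i-1}-x_i\|_{T_i}\le1,
\end{equation}
where the infimum is over all chains $x=x_0,\dots,x_p=x'$ in $\D$ and all representations of $x_{i-1},x_i$ on a common tree $T_i$. A function on $\D$ which is $L$-Lipschitz for every $\|\cdot\|_T$ is $L$-Lipschitz for $d$.

\begin{lemma}[branch point distribution]\label{l:nu}
If $x,x'$ are represented on $T$ and $A\subseteq T$ is a point or an arc, then $|\nu(A)-\nu'(A)|\le12\|x-x'\|_T$. Moreover, $\nu\{v\}\ge\gamma_v^2$ for all $v\in T$.
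\end{lemma}

\begin{proof}
The branch point of three points lies in a half-tree if and only if at least two of the points do. Hence $\nu(A)=1-\sum_Sg(\mu(S))$, where $g(m)=3m^2-2m^3$ and $S$ runs through the components of $T\setminus A$. Now use $|g(m)-g(m')|\le6(m+m')|m-m'|$. For the second claim, sample three points one after another. Each avoids the half-trees at $v$ of its predecessors with conditional probability at least $\gamma_v$.
\end{proof}

We shall use the functions
\begin{equation}\label{e:funct}
\begin{gathered}
 \gamma(x):=\sup_v\gamma_v,\qquad q_j(x):=\text{the $j$-th largest atom of }\nu,\\
 D_j(x):=\sup_v\Bigl(1-\alpha(v)-\sum_{i\le j}m_i(v)\Bigr)\quad(j\ge2),
\end{gathered}
\end{equation}
as well as $\sup_v\alpha(v)$, $\sup_v\alpha(v)m_2(v)$ and $\sup_v\nu\{v\}m_1(v)$. Only atoms of $\nu$ contribute to them, and these lie in every $c$-closed set of full measure. So all of them are well defined on $\D$, and they are Lipschitz. For $\delta>0$, only finitely many $v$ have $\gamma_v>\delta$, by Lemma~\ref{l:nu}. Therefore, as $j\to\infty$,
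\begin{equation}\label{e:D}
 D_j(x)\downarrow D(x):=\sup_v\bigl(\mu\{v\}-\alpha(v)\bigr).
\end{equation}
Thus $D$ is upper semi-continuous, and $\T=\{D=0\}$ is a $G_\delta$-set. Finally,
\begin{equation}\label{e:q1}
 q_1(x)=0\quad\text{if and only if}\quad x=\I,
\end{equation}
because $q_1(x)=0$ means that $\mu$ is non-atomic and its support spans an arc.

\subsection{Sampling}

Given the sample $(U_i)$, choose independent marks $\xi_i\in\{0,1\}$, where $\xi_i=1$ with probability $\alpha(U_i)/\mu\{U_i\}$, and $0/0:=0$.

\begin{definition}[tied shape]
Two labels $i\ne j$ are \emph{tied} if $U_i=U_j$ and $\xi_i=\xi_j=1$. For $n\ge3$, the \emph{tied shape} is the shape of $U_1,\dots,U_n$ together with this relation. Its law is denoted by $\Sh_n(x)$.
\end{definition}

The tied shape determines a finite dusted tree $\hat x_n$ as follows. Each untied label $i$ contributes dust $1/n$ at $\ell_i$. Each tied label contributes solid mass $1/n$ at the neighbour $U_i$ of $\ell_i$. Both $x$ and $\hat x_n$ are represented on the tree $T^+$ which consists of $T$ and the $n$ new pendant edges.

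\begin{lemma}[sampling estimates]\label{l:sample}
There are constants $C_n$ such that, for all $x,x'\in\D$ and $n\ge3$,
\begin{gather}
 \E\|x-\hat x_n\|_{T^+}\le170\,n^{-1/2},\label{e:GC}\\
 C_n^{-1}\dTV\bigl(\Sh_n(x),\Sh_n(x')\bigr)\le d(x,x')\le340\,n^{-1/2}+\dTV\bigl(\Sh_n(x),\Sh_n(x')\bigr).\label{e:count}
\end{gather}
\end{lemma}

\begin{proof}
Half-trees have VC-dimension at most $3$, so the empirical measure $\mu_n$ satisfies $\E\sup_S|\mu_n(S)-\mu(S)|\le96\sqrt{3/n}$ \cite[Example~A.3 and Lemma~A.4]{LW}. For $\alpha_n(v):=\frac1n\#\{i\le n: U_i=v,\ \xi_i=1\}$ we have $\E\sum_v(\alpha_n(v)-\alpha(v))^2\le1/n$. The pendant edges and the untied labels cause a further error of at most $1/n$. This proves \eqref{e:GC}. The upper bound in \eqref{e:count} follows by coupling the tied shapes optimally.

For the lower bound, let $x,x'$ be represented on $T$, and change the laws of the $n$ marked points one at a time. Fix $n-1$ of them. They span a finite tree $H\subseteq T$, whose vertices we take to be its branch points and the sample points. The shape depends on the last point only through the vertex or open edge of $H$ onto which it projects. The set projecting onto a vertex $v$ is the complement of $\deg_H(v)$ disjoint half-trees. The set projecting onto an open edge $(v,w)$ has mass $\mu(S_v(w))+\mu(S_w(v))-1$. A tie at $v$ has probability $\alpha(v)$ or $0$. Hence each of the $n$ changes costs $O(n)\|x-x'\|_T$ in total variation.
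\end{proof}

\begin{lemma}[reconstruction]\label{l:recon}
If $\Sh_n(x)=\Sh_n(x')$ for all $n$, then $x=x'$.
\end{lemma}

\begin{proof}
We use \cite[Proposition~3.8]{LW}: the projection of $T$ onto its metric quotient for $r_\nu$ is a tree homomorphism, injective on a $c$-closed set of full measure, so the quotient represents $(T,c,\mu)$.

Couple infinite samples from $x$ and $x'$ such that all tied shapes agree. The shapes tell us whether the branch point of three sample points lies on $[U_i,U_j]$. By the law of large numbers they determine $\nu([U_i,U_j])$ and $\nu(\bigcap_{j\le n,\,j\ne i}[U_i,U_j])$. Almost surely every neighbourhood of $U_i$ contains another sample point, so these intersections decrease to $\{U_i\}$. Thus the shapes determine $\nu\{U_i\}$, and hence $r_\nu(U_i,U_j)$. The frequency of labels tied to $i$ is $\xi_i\alpha(U_i)$.

Consequently, $U_i\mapsto U_i'$ extends to an isometry between the completed supports in the two quotients, and then between the trees spanned by them. It preserves the measure by the law of large numbers. It preserves $\alpha$, because every point with $\alpha>0$ is sampled with mark $1$.
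\end{proof}

\subsection{Compactness}

\begin{lemma}[one common tree suffices]\label{l:common}
For finite $x,x'\in\D$, the distance $d(x,x')$ is the infimum of $\|x-x'\|_T$ over representations on a common finite tree $T$.
\end{lemma}

\begin{proof}
Take a chain $x_0,\dots,x_p$ from $x$ to $x'$, and $\epsilon>0$. Each inner member $x_i$ is represented on both $T_i$ and $T_{i+1}$. For large $n$, the error in \eqref{e:GC} is less than $\epsilon$ with probability greater than $\frac12$ in either representation. So some tied shape can be realized with error less than $\epsilon$ in both. Replace $x_i$ by the corresponding finite tree. At an extra cost of $2p\epsilon$, all $x_i$ are now finite, and we can restrict each $T_i$ to a finite tree.

Both $T_i$ and $T_{i+1}$ contain a copy of the tree spanned by the support of $x_i$. Gluing them along these copies gives a finite tree. After doing so for all $i$, the whole chain is represented on one tree, and the triangle inequality applies.
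\end{proof}

\begin{proposition}[compactness of $\D$]\label{p:compact}
The space $(\D,d)$ is a compact metric space, and its topology is induced by the maps $\Sh_n$. The sets $\D^0$ and $\T_k$ are closed. Finite trees are dense in each of $\D$, $\D^0$ and $\T_k$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:sample} and~\ref{l:recon}, $d$ is a metric inducing the stated topology. By \eqref{e:GC}, it is totally bounded, and finite trees are dense in $\D$ and in $\D^0$.

\pstep{Completeness}
It suffices to consider finite $x_n$ with $d(x_n,x_{n+1})<2^{-n}$. By Lemma~\ref{l:common} and gluing, there are finite trees $T_1\subseteq T_2\subseteq\cdots$ with $x_n$ represented on $T_n$ and $\|x_n-x_{n+1}\|_{T_{n+1}}<2^{-n}$. Give $T_{n+1}\setminus T_n$ total length at most $2^{-n}$. The completion $T$ of the union is then a compact $\R$-tree. The masses $\mu_n(S)$ converge to some $f(S)$, uniformly over half-trees, and $\alpha_n$ converges uniformly to some $\alpha$.

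Let $\mu$ be a weak limit point of $(\mu_n)$, and $S=S_v(u)$. Since $S$ is open, $\mu(S)\le f(S)$. For $w\in(v,u)$, the closure of $S_w(u)$ lies in $S$, so $\mu(S)\ge f(S_w(u))$. As $w\to v$, we have $S_w(u)\uparrow S$, and uniform convergence gives $f(S_w(u))\to f(S)$. Hence $\mu(S)=f(S)$. Since points are closed, $\alpha(v)\le\mu\{v\}$. Thus $x_n\to(T,\mu,\alpha)$.

\pstep{The subspaces}
We have $\D^0=\{\sup\alpha=0\}$. Restricting each tree to the closed span of its support shows that
\[
 \T_k=\{D_{k+1}=0\}\cap\{\sup\nolimits_v\alpha(v)m_2(v)=0\}.
\]
So both sets are closed. If $x\in\T_k$, declare all mass of $\hat x_n$ to be solid. This moves $\hat x_n$ by at most $1/n$. The result is almost surely in $\T_k$, because no sample point is a branch point and repetitions occur only at leaves.
\end{proof}

\section{Comparison of the topologies}\label{S:top}

We now locate the three topologies from the introduction inside $\D$. The \emph{tied shape topology} on $\T\subseteq\D$ is the one induced by $d$. It records the shape together with the equalities among the sample points.

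\begin{theorem}[the topologies on all of $\T$]\label{t:top}
\begin{enumerate}[(i)]
\item The sample shape and the sample subtree-mass topology coincide on $\T$. With this topology, $x\mapsto x^0$ is a homeomorphism from $\T$ onto the compact space $\D^0$.
\item The bpdd-Gromov-weak topology coincides with the tied shape topology, and is Polish. It is finer than the topology in (i). The two have the same neighbourhoods at $x$ if and only if $x\in\Tc$.
\item A set $K\subseteq\T$ is relatively compact in the bpdd-Gromov-weak topology if and only if
\begin{equation}\label{e:crit}
 \lim_{j\to\infty}\ \sup_{(T,c,\mu)\in K}\ \sup_{v\in T}\ \sum_{i>j}m_i(v)=0.
\end{equation}
In this case, all these topologies coincide on $K$.
\end{enumerate}
\end{theorem}

Condition \eqref{e:crit} holds whenever the degrees are bounded, wherever the atoms are. It fails in the following example.

\begin{example}[stars]
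Let $x_n$ be the star with uniform measure on its $n$ leaves. It converges in $\D$ to the one-point tree made of dust. So $x_n$ converges to the one-point tree in the topology of (i), but has no bpdd-Gromov-weak limit point in $\T$.
\end{example}

We say that a shape \emph{displays} $ij|lp$ if the path from $\ell_i$ to $\ell_j$ is disjoint from the path from $\ell_l$ to $\ell_p$. This is equivalent to $[U_i,U_j]\cap[U_l,U_p]=\emptyset$. A leaf-labelled tree without vertices of degree two is determined by the quartets it displays \cite[Chapter~6]{SS}.

\begin{proof}[Proof of Theorem~\ref{t:top}]
(i) The law of the shape of $x$ is $\Sh_n(x^0)$. By Proposition~\ref{p:compact}, it remains to show that the laws of the subtree masses are continuous on $\D^0$ and separate its points.

In $T^+$, the number $\eta(U_i,U_j,U_l)$ is the $\mu$-mass of the half-tree at $c(\ell_i,\ell_j,\ell_l)$ containing $\ell_i$. Its mass under $\hat x_n$ is a function of the shape, and the two masses differ by at most $\|x-\hat x_n\|_{T^+}$. By \eqref{e:GC}, the expectation of a Lipschitz function of finitely many subtree masses is a uniform limit of linear functions of $\Sh_n$. Hence it is continuous.

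Next, condition on $U_i$ and $U_l$. Let $a$ and $b$ be the projections of $U_j$ and $U_p$ onto $[U_i,U_l]$, ordered from $U_i$ to $U_l$. They are i.i.d., with distribution function $F$, say. The shape displays $ij|lp$ if and only if $a<b$, which is almost surely equivalent to $F(a-)<F(b-)$. But $F(a-)=\eta(U_i,U_j,U_l)$ and $F(b-)=\eta(U_i,U_p,U_l)$. So the subtree masses determine the shape almost surely, by a rule which does not depend on $x$. Now Lemma~\ref{l:recon} applies.

\smallskip
(ii) For $x\in\D$ and $i\ne j$, define
\begin{equation}
 \bar r_{ij}:=\nu([U_i,U_j])-\tfrac12\xi_i\nu\{U_i\}-\tfrac12\xi_j\nu\{U_j\}=r_\nu(U_i,U_j)+h_i+h_j,
\end{equation}
where $h_i:=\frac12(1-\xi_i)\nu\{U_i\}$. If $x\in\T$, then $h_i=0$ almost surely. By compactness of $\D$, the first claim follows once we show that the law of $(\bar r_{ij})$ is continuous and injective as a function on $\D$.

Let $\hat\nu$ be the branch point distribution of $\hat x_n$, and let $\hat\xi_i\le\xi_i$ be the indicator that $i$ is tied to some label in $\{1,\dots,n\}$. Then
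\[
 \hat r_{ij}:=\hat\nu([\ell_i,\ell_j])-\tfrac12\hat\xi_i\hat\nu\{U_i\}-\tfrac12\hat\xi_j\hat\nu\{U_j\}
\]
is a function of the tied shape. Moreover,
\[
 \E\bigl[(\xi_i-\hat\xi_i)\nu\{U_i\}\bigr]=\sum_v\nu\{v\}\,\alpha(v)(1-\alpha(v))^{n-1}\le\frac1n .
\]
Together with Lemma~\ref{l:nu} and \eqref{e:GC}, this gives $\E|\hat r_{ij}-\bar r_{ij}|=O(n^{-1/2})$, uniformly in $x$. Continuity follows as in (i).

Recall that $r_\nu$ is a tree metric inducing $c$ on a $c$-closed set of full measure, and that atoms of $\mu$ are atoms of $\nu$. Hence, almost surely, $\bar r_{ij}=0$ if and only if $i$ and $j$ are tied. Likewise, the shape displays $ij|lp$ if and only if $\bar r_{ij}+\bar r_{lp}<\bar r_{il}+\bar r_{jp}$, since the $h$-terms cancel. Injectivity follows from Lemma~\ref{l:recon}.

As a $G_\delta$-subset of $\D$, the space $\T$ is Polish. The map $x\mapsto x^0$ is $1$-Lipschitz, so this topology is finer than that in (i). Let $x\in\Tc$ and $x_n^0\to x^0$. Every limit point $y\in\D$ of $(x_n)$ satisfies $y^0=x^0$, and hence $y=x$. Thus $x_n\to x$. If instead $x$ has an atom at $v$, distribute its mass evenly over $n$ new pendant edges at $v$ to obtain $x_n\in\T$. Then $x_n^0\to x^0$, whereas the limit of $x_n$ in $\D$ has dust at $v$.

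\smallskip
(iii) By (ii), $K$ is relatively compact if and only if $D$ vanishes on the closure of $K$ in $\D$. By \eqref{e:D} and Dini's theorem, this holds if and only if $D_j\to0$ uniformly on $K$, which is \eqref{e:crit}. Finally, a compact topology coincides with every coarser Hausdorff topology.
\end{proof}

\section{Deformations}\label{S:def}

Throughout this section, $X$ is one of the compact spaces
\begin{equation}\label{e:X}
 \D,\qquad\D^0,\qquad\T_k,\qquad\Tc_k=\T_k\cap\D^0,
\end{equation}
and we put $k:=2$ in the first two cases. We deform $X$ into polyhedra, and then off them.

We repeatedly use the following \emph{extension principle}. Suppose a map from the finite trees into $\D$ is Lipschitz with respect to $\|\cdot\|_T$, uniformly over finite trees $T$. By Lemma~\ref{l:common} and Proposition~\ref{p:compact}, it has a unique Lipschitz extension to $\D$. The same is true with an additional real parameter. To see that such a map is well defined, it is enough to check that it is unaffected by subdividing edges and attaching massless subtrees. For an edge $\{v,w\}$ of a finite tree we write $m(v,w):=\mu(S_v(w))$.

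\subsection{Trees of finite type}

Let $\tau$ be a finite graph-theoretic tree. Assign a solid mass and an amount of dust to each vertex, and a uniformly spread mass to each edge, with total mass one. These parameters form a simplex $\Delta_\tau$, and the natural map $\Delta_\tau\to\D$ is continuous. Let $\D_N$ be the union of the images over all $\tau$ with at most $N$ vertices. By compactness, a map or homotopy on $\D_N$ is continuous if it is continuous in the parameters.

\begin{lemma}[finite type gives polyhedra]\label{l:poly}
The space $X\cap\D_N$ is homeomorphic to a compact polyhedron.
\end{lemma}

\begin{proof}
Whether a point of $\Delta_\tau$ is mapped into $X$ depends only on which coordinates vanish. As $X$ is closed, $X\cap\D_N$ is the image of finitely many closed faces.

The probability $\pi$ of any tied shape is a polynomial on each $\Delta_\tau$. For each pair $\tau,\tau'$, consider the ideal generated by all differences $\pi(p)-\pi(p')$, as polynomials in $(p,p')\in\Delta_\tau\times\Delta_{\tau'}$. By Hilbert's basis theorem, finitely many of these differences generate it. So, by Lemma~\ref{l:recon}, finitely many $\pi$ separate the points of $\D_N$. They embed $X\cap\D_N$ into a Euclidean space. The image is compact, and semi-algebraic by the Tarski--Seidenberg theorem. Such a set can be triangulated \cite[Theorem~9.2.1]{BCR}.
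\end{proof}

\subsection{Erasing small subtrees}\label{s:erase}

\begin{proposition}[deformation into finite type]\label{p:erase}
There is a homotopy $E_h\colon\D\to\D$, $0\le h\le\frac13$, with the following properties.
\begin{enumerate}[(i)]
\item $d(E_hx,x)\le3kh$.
\item For $h>0$, there is $N(h)$ with $E_h(\D)\subseteq\D_{N(h)}$.
\item $E_h(\D^0)\subseteq\D^0$, and $E_h(\T_k)\subseteq\T_k$ if $h\le\frac1{2k}$.
\item Every tree in $E_{1/3}(\D^0)$ is carried by an arc and has at most one atom.
\end{enumerate}
\end{proposition}

\begin{proof}
For $h>0$, put
\[
 \phi(m):=\min\Bigl\{1,\frac{(m-h)_+}{1-2h}\Bigr\},\qquad h':=\frac h{1-2h}.
\]
Then $\phi(m)+\phi(1-m)=1$ and $|\phi(m)-m|\le h$. Also, $\sum a_i\le1$ implies $\sum\phi(a_i)\le1$. This is trivial if at most one $a_i$ exceeds $h$. If $j\ge2$ of them do, the sum is at most $(1-jh)/(1-2h)$.

\pstep{Construction}
Let $x$ be represented on the vertices of a finite tree. For each vertex $v$, set
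\[
 M_v:=\sum_{w\sim v}\phi(m(v,w)),\qquad b_v:=1-M_v,\qquad\rho_v:=b_v-\phi(\alpha(v))\ge0 .
\]
Summing over vertices and using the symmetry of $\phi$, we see that $(b_v)$ is a probability vector which gives mass $\phi(m(v,w))$ to $S_v(w)$. Now define
\begin{equation}
 s_v:=\min\{\rho_v,\,(k-1)h',\,M_v\},\qquad\sigma(v,w):=s_v\,\frac{\phi(m(v,w))}{M_v}\quad(0/0:=0).
\end{equation}
The tree $E_hx$ has solid mass $\phi(\alpha(v))$ and dust $\rho_v-s_v$ at $v$. It has mass $\sigma(v,w)$ spread uniformly over the half of the edge $\{v,w\}$ next to $v$. Vertices created by subdividing edges or attaching massless subtrees have $b_v=0$, so $E_hx$ is well defined.

\pstep{Continuity and (i)}
In $E_hx$, each half-tree has mass
\[
 \phi(m(v,w))+\theta\,\sigma(v,w),
\]
or one minus this number, where $v$, $w$ and $\theta\in[0,1]$ depend only on the half-tree. This gives $d(E_hx,x)\le h+(k-1)h'\le3kh$. At most $1/h$ terms of $M_v$ are non-zero. The function $(s,a,M)\mapsto sa/M$ is $1$-Lipschitz in each variable on $\{0\le s,a\le M\}$. Hence $E_hx$ is Lipschitz in $(x,h)$ for $h$ bounded away from zero, uniformly over finite trees. The extension principle applies, and by (i) the choice $E_0:=\mathrm{id}$ is continuous.

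The sets in (ii)--(iv) are closed, so it remains to check these statements for finite $x$.

\pstep{(ii) and (iv)}
The tree $E_hx$ is carried by the subtree spanned by the support of $(b_v)$. Its edges are those with $h<m(v,w)<1-h$. Its leaves correspond to disjoint half-trees of $\mu$-mass greater than $h$, so there are fewer than $1/h$ of them, and fewer than $1/h$ branch points. A vertex keeps positive mass only if $\alpha(v)>h$, or $b_v\ge\rho_v>(k-1)h'$, or $\rho_v>M_v$. The last case forces $b_v>\frac12$. Thus at most $2/h+1$ vertices keep mass, and suppressing the massless vertices of degree two gives (ii). For $h=\frac13$ and $\alpha=0$, there are at most two leaves, and only the last case can occur. This is (iv).

\pstep{(iii)}
The claim for $\D^0$ is clear. Let $x\in\T_k$ and $h\le\frac1{2k}$. At a leaf, $\rho_v=0$ by the symmetry of $\phi$. At a vertex of degree $j\in[2,k+1]$ there is no atom. Either some $m(v,w)\ge1-h$, and then $\rho_v=0$, or
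\[
 \rho_v\le1-\frac{1-jh}{1-2h}\le(k-1)h'\le\tfrac12\le M_v .
\]
In all cases $s_v=\rho_v$. So no dust appears, and atoms stay on leaves.
\end{proof}

\begin{lemma}[contractibility]\label{l:contr}
The space $X$ is contractible.
\end{lemma}

\begin{proof}
\pstep{The spaces $\D$ and $\D^0$}
Scaling $\alpha$ down to zero deforms $\D$ into $\D^0$. By Proposition~\ref{p:erase}(iv), $\D^0$ deforms into the set of arcs with consecutive masses $(l,a,r)$, where $a$ is dust and $l,r$ are non-atomic. Move these parameters to $(l+\frac{ta}2,(1-t)a,r+\frac{ta}2)$, $t\in[0,1]$. This is well defined: for $a>0$ the tree determines the parameters up to reflection, and for $a=0$ it is $\I$. The homotopy ends at $\I$.

\pstep{The spaces $\T_k$ and $\Tc_k$}
First deform $X$ into some $X\cap\D_N$. Then, at time $t\in[0,1]$, replace each atom of mass $a$ by a new pendant edge with uniform mass $ta$ and an atom $(1-t)a$ at its tip. As atoms sit on leaves, this starts at the identity and stays in $X$. It ends in $L_N$, where $L_n\subseteq\Tc_k$ is the compact set of trees of finite type with at most $n$ leaves. Since $L_2=\{\I\}$, it suffices to deform $L_n$ into $L_{n-1}$ for $n\ge3$.

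An element of $L_n\setminus L_{n-1}$ has a representation, unique up to isomorphism, by a tree $\tau$ with $n$ leaves, no vertices of degree two, and non-negative edge masses. The least mass $a$ of a pendant edge is positive. If $\tau$ has inner edges, take mass $ta$ from every pendant edge and share it equally among the inner edges. If $\tau$ is a star, order its edges by mass and move mass $ta$ from the lightest to the heaviest. Both rules are continuous in the (ordered) parameters, and do nothing when $a=0$. So they extend by the identity on $L_{n-1}$. At $t=1$, a leaf has disappeared.
\end{proof}

\subsection{Grafting}

Let $Z$ be a dusted tree of finite type, rooted at a massless leaf. To \emph{graft $Z$ with weight $a$} at a point means to glue the root of a copy of $Z$, with masses multiplied by $a$, to this point. For finite $x$ and $t\in[0,1]$, define $G_tx$ by the following rule, and then normalize the total mass.
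\begin{enumerate}[(A)]
\item If $X$ is $\D$ or $\D^0$, graft $Z$ with weight $t\nu\{v\}^2$ at every vertex $v$.
\item If $X$ is $\T_k$ or $\Tc_k$, move the solid mass of every vertex $v$ to a new leaf adjacent to $v$, and graft $Z$ with weight $t\alpha(v)^2$ at $v$. In addition, for every directed edge $(v,w)$, graft $Z$ with weight $t\nu\{v\}^2m(v,w)^2$ at the point one third of the way from $v$ to $w$.
\end{enumerate}
Both rules make sense for all finite trees, and are unaffected by massless additions.

\begin{proposition}[deformation off finite type]\label{p:graft}
The maps $G_t$ extend to a homotopy on $\D$ with $d(G_tx,x)\le2t$ for $x\in X$. Let $t>0$.
\begin{enumerate}[(i)]
\item For every $N$, one can choose $Z$ such that $G_t(X\setminus\{\I\})\subseteq X\setminus\D_N$.
\item If $X$ is $\D$ or $\D^0$, one can choose $Z$ such that $G_t(X\setminus\{\I\})\subseteq X\setminus\T$.
\end{enumerate}
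\end{proposition}

\begin{proof}
The weights sum to at most $2t$. For sub-probability vectors we have $\sum_i|a_i^2-a_i'^2|\le2\max_i|a_i-a_i'|$. By Lemma~\ref{l:nu}, the vector of all weights is therefore Lipschitz in $\ell^1$-norm, with an absolute constant. So the extension principle applies. On $\T_k$, moving the solid masses as in (B) does not change the equivalence class. This gives the distance bound.

The largest weight equals $t\kappa(x)$, where $\kappa=q_1^2$ in case (A), and $\kappa$ is the larger of $\sup_v\alpha(v)^2$ and $\sup_v\nu\{v\}^2m_1(v)^2$ in case (B). The function $\kappa$ is continuous on $\D$. It is positive on $X\setminus\{\I\}$ by \eqref{e:q1}; in case (B), note that $m_1(v)=0$ implies $\alpha(v)=1$. For finite $x$, some copy of $Z$ in $G_tx$ has mass at least $t\kappa(x)/3$.

(i) Let $Z$ be binary and non-atomic, with $N+1$ branch points and positive mass on each edge. Then $G_t$ preserves $\D^0$, and rule (B) preserves $\T_k$, because it only creates branch points of degree three. Hence $G_t(X)\subseteq X$. There is $c_Z>0$ with
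\[
 q_{N+1}(G_tx)\ge c_Z\,(t\kappa(x))^3
\]
for finite $x$, and thus for all $x$ by continuity. But $q_{N+1}=0$ on $\D_N$, since there $\nu$ has atoms only at vertices.

(ii) Let $Z$ be an edge with dust of mass one at its tip. Then $G_t$ preserves $\D^0$, and $D(G_tx)\ge t\kappa(x)/3$ for finite $x$. This inequality extends to all $x$, because $D$ is upper semi-continuous.
\end{proof}

\subsection{Avoiding the interval}

The tree $\I$ has no distinguished point at which to graft. Grafting at a fixed quantile is discontinuous, since in nearby trees a small subtree may pass through that quantile. We therefore use many quantiles, and dissolve small subtrees near those which are in use.

\begin{proposition}[the interval can be avoided]\label{p:avoid}
For every $\epsilon>0$, there is a continuous map $R\colon X\to X\setminus\{\I\}$ with $d(Rx,x)<\epsilon$ for all $x\in X$.
\end{proposition}

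\begin{proof}
By Proposition~\ref{p:erase}, it is enough to construct such a map $P$ on $X\cap\D_N$ for given $N$. Let $0<\delta<1/(100(N+2))$, and
\[
 c_i:=\frac13+\frac{i}{3(N+2)},\qquad i=1,\dots,N+1.
\]
Let $\chi_i(s)$ be $1$ for $|s-c_i|\le2\delta$, zero for $|s-c_i|\ge3\delta$, and linear in between. These functions have disjoint supports in $(\frac13,\frac23)$, and the family is invariant under $s\mapsto1-s$.

\pstep{The spine}
If $\gamma(x)\ge\frac1{20}$, put $Px:=x$. Otherwise, consider $\Sigma:=\{v: m_2(v)>\frac14\}$. This set is convex. It does not branch, because $m_3(v)\le\gamma(x)$. Orient it. At each $v\in\Sigma$ there are a left and a right half-tree with masses $l(v),r(v)>\frac14$. The remaining part $B_v\ni v$ of the tree has mass $\gamma_v$, and we call it the \emph{block} at $v$.

The intervals $J_v:=[l(v),1-r(v)]$ have length $\gamma_v$ and disjoint interiors. They are ordered like $\Sigma$, and cover $[0.3,0.7]$. In this way they provide a mass coordinate along $\Sigma$. Let $z_v$ be the midpoint of $J_v$. At most $N$ blocks have positive mass.

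\pstep{Construction}
Define
\begin{equation}
 u_i:=\gamma(x)+\max_{v\in\Sigma}\gamma_v\chi_i(z_v),\qquad\theta_i:=(4-u_i/\delta)_+ .
\end{equation}
First, multiply all masses in $B_v$ by
\[
 \omega_v:=1-\sum_i\chi_i(z_v)\min\{\theta_i,1\},
\]
and spread the removed mass, in equal parts, over two new arcs inserted into $\Sigma$ on either side of $v$. This shrinks $J_v$ about its midpoint.

If $\theta_i>1$, then $\gamma(x)<3\delta$. In this case, each block has either $\chi_i(z_v)=1$, and is completely dissolved, or $|z_v-c_i|>2\delta$. So after the first step,
\begin{equation}\label{e:clean}
 \text{no block of positive mass meets the coordinates }(c_i-\tfrac\delta2,\,c_i+\tfrac\delta2).
\end{equation}
Second, for every such $i$, attach a pendant edge with uniform mass $\delta(\theta_i-1)$ at coordinate $c_i$. Normalize, and call the result $Px$.

By symmetry, $Px$ does not depend on the orientation. It lies in $X$, it equals $x$ if $\gamma(x)\ge4\delta$, and $d(Px,x)\le4\delta+3(N+1)\delta$. The last bound is small for small $\delta$.

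\pstep{Continuity}
It suffices to consider a parameter $p\in\Delta_\tau$ with $\gamma(p)<\frac1{20}$. For $p'$ near $p$, a vertex $v\in\Sigma(p')$ with $z_v\in[\frac13,\frac23]$ has $m_2(v)>0.3$. So it belongs to $\Sigma(p)$, with the same two heavy directions. The same holds with $p$ and $p'$ exchanged. Hence all $\theta_i$, all $\omega_v$, and the parameters of the tree after the first step are continuous at $p$.

If $\theta_i(p)\le1$, the mass of the $i$-th pendant edge tends to zero as $p'\to p$. If $\theta_i(p)>1$, then \eqref{e:clean} holds for all $p'$ near $p$. After deleting the dissolved blocks, the point of attachment then subdivides a fixed edge into two parts whose masses depend continuously on $p'$. Thus $P$ is continuous at $p$.

\pstep{The image avoids $\I$}
Suppose $\gamma(x)\le2\delta$. There are $N+1$ disjoint supports and at most $N$ blocks of positive mass, so $u_i=\gamma(x)$ for some $i$. Then $\theta_i\ge2$, and $Px$ has a branch point with three half-trees of positive mass.

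Suppose $2\delta<\gamma(x)<\frac1{20}$, and choose $v$ with $\gamma_v=\gamma(x)$. If $v$ lies in a block $B_w$, then $\gamma_w\ge\gamma_v$. So we may assume that $v\in\Sigma$, or that $v$ lies in no block. In the latter case, all modifications happen within one half-tree at $v$. In the former, $\chi_i(z_v)=1$ implies $u_i\ge2\gamma(x)>4\delta$, and hence $\theta_i=0$. Thus $\omega_v>0$. In both cases $\gamma_v$ remains positive in $Px$, and so $Px\ne\I$.
\end{proof}

\section{The homeomorphism types}\label{S:type}

We can now prove the main result. By Theorem~\ref{t:top}, there is no need to specify the topology on $\T_k$, $\Tc_k$ or $\Tc$.

\begin{theorem}[Hilbert cubes and Hilbert spaces of trees]\label{t:type}
\begin{enumerate}[(i)]
\item For every $k\ge2$, the spaces $\T_k$ and $\Tc_k$ are homeomorphic to $Q$. So are $\D$, and $\T$ with the sample shape (equivalently, sample subtree-mass) topology.
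\item The space $\T$ with the bpdd-Gromov-weak topology and the space $\Tc$ are homeomorphic to $\ell^2$.
\end{enumerate}
\end{theorem}

We rely on the following results about separable metrizable spaces $X$. As usual, A(N)R stands for absolute (neighbourhood) retract. Compact polyhedra and open subsets of ANRs are ANRs, and a contractible ANR is an AR (see \cite{vM}).
\begin{enumerate}[\bf(F1)]
\item (Hanner \cite{H}.) Suppose that for every open cover $\U$ of $X$ there are an ANR $W$ and maps $X\to W\to X$ whose composition is homotopic to the identity, with each track of the homotopy inside a member of $\U$. Then $X$ is an ANR.
\item (Toru\'nczyk \cite{T1}.) A compact AR $X$ is homeomorphic to $Q$ if, for every $n$, any two maps $[0,1]^n\to X$ can be uniformly approximated by maps with disjoint images.
\item (Toru\'nczyk \cite{T2}.) A Polish AR $X$ is homeomorphic to $\ell^2$ if, for every open cover $\U$ and all maps $f_n\colon[0,1]^n\to X$, $n\in\N$, there are maps $g_n$, $\U$-close to $f_n$, whose images form a discrete family.
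\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:type}(i)]
By Theorem~\ref{t:top}, we have to treat the spaces $X$ in \eqref{e:X}. For small $h$, the map $E_h$ factors through the polyhedron $X\cap\D_{N(h)}$, and it is homotopic to the identity in $X$ with tracks of diameter at most $6kh$. By (F1) and Lemma~\ref{l:contr}, $X$ is a compact AR.

Let $f,g\colon[0,1]^n\to X$ be continuous. Approximate $f$ by $E_h\circ f$, whose image lies in $\D_{N}$ for $N=N(h)$. Approximate $g$ by $G_t\circ R\circ g$, with $R$ from Proposition~\ref{p:avoid} and $G_t$ from Proposition~\ref{p:graft}(i). The image of this map misses $\D_N$. Now (F2) applies.
\end{proof}

\begin{lemma}[removing and creating dust]\label{l:dust}
Let $Y$ be $\D$ or $\D^0$. There are homotopies $H_t,K_t\colon Y\to Y$, $t\in[0,1]$, which move points by at most $t$ and satisfy, for $t>0$,
\[
 H_t(Y)\subseteq Y\cap\T,\qquad K_t(Y)\subseteq Y\setminus\T .
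\]
\end{lemma}

\begin{proof}
Modify the construction of $E_h$ on finite trees as follows. Remove the dust $\rho_v-s_v$ from $v$, and spread it uniformly over new pendant edges at $v$, giving the $j$-th one the fraction $\min\{jh,1\}-\min\{(j-1)h,1\}$. The result is within distance $h$ of $E_hx$, and is still Lipschitz in $(x,h)$ for $h$ bounded away from zero. It lies in $\T\cap\D_{N'}$ for some $N'=N'(h)$. This set is compact, being the image of the dust-free faces of finitely many simplices. So the extension principle yields $H$.

By Theorem~\ref{t:type}(i) and the homogeneity of $Q$ (see \cite{vM}), there is a homeomorphism $Y\to Q$ sending $\I$ to $(1,1,\dots)$. Multiplication by $1-t$ in $Q$ gives a homotopy $R_t$ of $Y$ with $R_0=\mathrm{id}$ and $\I\notin R_t(Y)$ for $t>0$. Put $K_t:=G_t\circ R_t$, with $G_t$ from Proposition~\ref{p:graft}(ii). Since $Y$ is compact, the bound on the displacement is achieved by slowing down both homotopies.
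\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:type}(ii)]
Let $Y$ be $\D$ or $\D^0$, and $X:=Y\cap\T$. These are the two spaces in question, and they are Polish by \eqref{e:D}. For an open cover $\U$ of $X$, define
\[
 \lambda(y):=\min\Bigl\{1,\ \sup_{U\in\U}d(y,X\setminus U)\Bigr\},\qquad y\in Y.
\]
This function is continuous on $Y$ and positive on $X$. For $x\in X$, each ball in $X$ about $x$ with radius less than $\lambda(x)$ lies in a member of $\U$.

The open set $W:=\{\lambda>0\}\subseteq Y$ is an ANR. The inclusion $X\to W$ and the map $y\mapsto H_{\lambda(y)/2}(y)$ satisfy (F1), so $X$ is an ANR. Its identity is homotopic to $H_1|_X$, which factors through the contractible space $Y$. Thus $X$ is an AR.

Given $f_n\colon[0,1]^n\to X$, put
\[
 e_n(s):=K_{\lambda(f_n(s))/3}(f_n(s)),\qquad g_n:=H_{\delta_n}\circ e_n .
\]
The image of $e_n$ is a compact subset of $Y\setminus X$. Choose $\delta_n>0$ recursively, smaller than $1/n$, than $\min\lambda\circ f_n/3$, and than the distance from this image to the compact images of $g_1,\dots,g_{n-1}$, which lie in $X$. Then $g_n$ is $\U$-close to $f_n$, and the $g_n$ have disjoint images.

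It remains to show that these images form a locally finite family in $X$. Otherwise, $g_n(s_n)\to x\in X$ along a subsequence, and we may assume $f_n(s_n)\to y\in Y$. Then $x=K_{\lambda(y)/3}(y)$. If $\lambda(y)>0$, this point is not in $X$. If $\lambda(y)=0$, then $y=x\in X$, although $\lambda$ is positive on $X$. Both cases are contradictory, and (F3) applies.
\end{proof}

The following is immediate from the corresponding properties of $Q$.

\begin{corollary}[consequences for binary trees]
Every continuous map from $\T_2$ to itself has a fixed point, and the homeomorphism group of $\T_2$ acts transitively. For every $n$, each non-empty open subset of $\T_2$ contains two different trees with the same law of the $n$-sample shape. The same statements hold for all spaces in Theorem~\ref{t:type}(i).
\end{corollary}

\begin{proof}
The Hilbert cube has the fixed point property and is homogeneous. Each of its non-empty open subsets contains a copy of $Q$, which admits no continuous injection into a finite-dimensional simplex.
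\end{proof}

\begin{remark}[bounded degree with atoms on the skeleton]
The trees with degrees at most $k+1$ and arbitrary atoms form the compact set $\{D_{k+1}=0\}$, on which all topologies agree by Theorem~\ref{t:top}. We have not determined the homeomorphism type of this intermediate space.
\end{remark}

\end{document}
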